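\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\epsilon}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
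\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\Gam}{\boldsymbol\Gamma}\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\ve}{\mathbf e}\newcommand{\vf}{\mathbf f}\newcommand{\vg}{\mathbf g}
\newcommand{\vx}{\mathbf x}\newcommand{\vy}{\mathbf y}\newcommand{\one}{\mathbf 1}

\title{Sublinear Time Eigenvalue Approximation Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many entries of an arbitrary matrix $\bA\in\C^{n\times n}$ with $\norm{\bA}_\infty\le1$ must be read to approximate all of its eigenvalues to error $\pm\eps n$. For symmetric matrices, $\mathrm{poly}(1/\eps)$ entries are known to suffice. Without symmetry, we show that the answer is $\min\{n^2,e^{\Theta(1/\eps^2)}\}$. The rescaled eigenvalues of a random principal submatrix attain this bound, and no adaptive algorithm does better, even for the spectral radius alone. For the spectral radius of a nonnegative matrix, the answer drops to $\min\{n^2,e^{\Theta(1/\eps)}\}$. The exponential cost is due entirely to conditioning: a random principal submatrix of dimension $\tilde O(1/\eps^2)$ already yields the exact eigenvalues of a matrix within $\eps n$ of $\bA$ in spectral norm. We prove this by extending the split into incoherent outlying and small middle parts that Bhattacharjee, Dexter, Drineas, Musco, and Ray used in the symmetric case. We also show that the dimension-free bound for spectral density estimation from matrix-vector products, recently proved for normal matrices, fails for general matrices, where $\Omega(\sqrt n)$ products are needed.
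\end{abstract}

\section{Introduction}

Many matrices whose eigenvalues matter are not symmetric. Examples include adjacency matrices of directed graphs, Jacobians of dynamical systems, and the next-generation matrices of epidemic models. If a small backward error is allowed, the spectrum of such a matrix can be computed in nearly matrix multiplication time \cite{BGKS}. However, when the matrix is dense, even one step of an iterative method reads all $n^2$ entries.

For symmetric matrices with bounded entries, much less is needed. Bhattacharjee, Dexter, Drineas, Musco, and Ray \cite{BDDMR} showed that a small random principal submatrix determines every eigenvalue to error $\pm\eps n$. Swartworth and Woodruff \cite{SW} reduced its dimension to the nearly optimal $\tilde O(1/\eps^2)$. Both analyses use variational properties of eigenvalues, which fail without symmetry.

Little is known quantitatively beyond that setting. The spectra of convergent sequences of dense directed graphs have only recently been shown to converge \cite{GKLPS}. Musco, Musco, Shah, Urschel, and West \cite{MMSUW} extend spectral density estimation from Hermitian to normal matrices. They leave the non-normal case open, and ask more broadly which spectral computations are made intractable by non-normality. We address this problem for sublinear time algorithms:

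\begin{center}
\emph{How many entries of a bounded-entry matrix must be read to approximate\\ its eigenvalues, if nothing is assumed about symmetry or conditioning?}
\end{center}

\subsection{Our Contributions}

We answer this question up to the constant in the exponent. The estimator (Algorithm~\ref{alg:main}) draws $s\le n$ indices independently and uniformly, and forms the corresponding $s\times s$ principal submatrix $\bA_S$. It returns the eigenvalues of $\frac ns\bA_S$, followed by $n-s$ zeros. Throughout, eigenvalues are listed with algebraic multiplicity, $\rho(\cdot)$ is the spectral radius, and $C,c>0$ denote absolute constants.

\begin{theorem}[Eigenvalue Approximation Without Symmetry]\label{thm:main}
Let $\bA\in\C^{n\times n}$ have $\norm{\bA}_\infty\le1$ and eigenvalues $\lambda_1,\dots,\lambda_n$. In each case below, with probability at least $1-s^{-1/4}$, the output $\tilde\lambda_1,\dots,\tilde\lambda_n$ of Algorithm~\ref{alg:main} can be ordered so that the conclusion holds.
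\begin{enumerate}
\item[(i)] If $\eps\in(0,1)$ and $s\ge e^{C/\eps^2}$, then $|\tilde\lambda_i-\lambda_i|\le\eps n$ for all $i$.
\item[(ii)] If $0<2\eps\le\theta\le1$ and $s\ge(\theta/\eps)^{C/\theta^2}$, then $|\tilde\lambda_i-\lambda_i|\le\eps n$ for all $i$ with $\max\{|\lambda_i|,|\tilde\lambda_i|\}\ge\theta n$.
\end{enumerate}
\end{theorem}

Thus the eigenvalues above a fixed threshold $\theta n$ cost only $\mathrm{poly}(1/\eps)$ queries, but the degree of the polynomial is $O(1/\theta^2)$. Both parts of the theorem are tight.

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
Let $0<\theta\le c$, $0<\eps\le\theta/81$, and $n\ge1/\theta^2$. Suppose that a randomized adaptive algorithm estimates $\rho(\bA)$ to error $\pm\eps n$ with probability $2/3$, for every real $\bA$ with $\norm{\bA}_\infty\le1$ and $\rho(\bA)\ge\theta n$. Then it reads $\Omega(\min\{n^2,(\theta/\eps)^{c/\theta^2}\})$ entries in the worst case.
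\end{theorem}

Taking $\theta=81\eps$ shows that, for small $\eps$ and $n\ge1/\eps^2$, the query complexity of $\pm\eps n$ eigenvalue approximation is $\min\{n^2,e^{\Theta(1/\eps^2)}\}$ up to constant factors. In particular, error $Cn/\sqrt{\log n}$ is achievable with $n^{0.01}$ queries, while error $cn/\sqrt{\log n}$ requires reading a constant fraction of the matrix.

\medskip\noindent\textbf{Backward error.}
The sample itself is as accurate as in the symmetric case. Only the passage from a matrix to its eigenvalues is unstable.

\begin{theorem}[Backward Error of Submatrix Sampling]\label{thm:back}
Let $\bA\in\C^{n\times n}$ have $\norm{\bA}_\infty\le1$, and let $2\le s\le n$. Then
\[
\E\,\min_{\bQ}\Big\|\bA-\bQ\Big(\frac ns\bA_S\Big)\bQ^*\Big\|_2\le Cn\,\frac{\log^{3/2}s}{\sqrt s},
\]
where $\bQ$ ranges over the $n\times s$ matrices with orthonormal columns.
\end{theorem}

The rate is optimal up to the logarithm. Indeed, if $\bA$ is the indicator of an $\frac n2\times\frac n2$ principal block, then $\norm{\frac ns\bA_S}_2$ fluctuates by $\Omega(n/\sqrt s)$.

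Theorem~\ref{thm:back} shows that $s=\tilde O(1/\eps^2)$ suffices to approximate the singular values of $z\bI-\bA$ to error $\pm\eps n$ for all $z\in\C$ at once. These determine the pseudospectra of $\bA$. The same sample size suffices for the eigenvalues of a \emph{normal} $\bA$. One can output the spectrum of a normal matrix nearest to $\frac ns\bA_S\oplus\mathbf 0$, because the eigenvalues of any two normal matrices $\bA,\bB$ can be paired to within $C\norm{\bA-\bB}_2$ \cite{BDM}.

\medskip\noindent\textbf{Improved bounds for nonnegative matrices.}
The largest eigenvalue of a directed graph has a different complexity from the rest of its spectrum.

\begin{theorem}[Spectral Radius of Nonnegative Matrices]\label{thm:perron}
Let $\bA\in[0,1]^{n\times n}$ and $\eps\in(0,1)$. If $e^{C/\eps}\le s\le n$, then $|\frac ns\rho(\bA_S)-\rho(\bA)|\le\eps n$ with probability at least $1-s^{-1/4}$. Conversely, for $\eps\le c$ and $n\ge1/\eps$, any algorithm achieving this error with probability $2/3$ on all $\bA\in\{0,1\}^{n\times n}$ reads $\Omega(\min\{n^2,e^{c/\eps}\})$ entries.
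\end{theorem}

In contrast, the second largest eigenvalue modulus of a large directed graph requires $e^{\Omega(1/\eps^2)}$ queries. See the remark in Section~\ref{sec:lower}.

\medskip\noindent\textbf{Improved bounds for non-uniform sampling.}
Sampling by row and column norms removes the bound on the entries.

\begin{theorem}[Norm-Based Sampling]\label{thm:norm}
Let $\bA\in\C^{n\times n}$ be nonzero and $\eps\in(0,1)$. If $e^{C/\eps^2}\le s\le n$, then with probability at least $1-s^{-1/8}$ the output of Algorithm~\ref{alg:norm} can be ordered so that $|\tilde\lambda_i-\lambda_i|\le\eps\norm{\bA}_F$ for all $i$.
\end{theorem}

For a directed graph with $m$ edges, the algorithm samples endpoints of random edges, and the error is $\pm\eps\sqrt m$.

\medskip\noindent\textbf{Matrix-vector queries.}
The spectral density of $\bA$ is the uniform distribution on its eigenvalues. If $\bA$ is normal, $\norm{\bA}_2\le1$, and $n\gg1/\eps^2$, then $O(1/\eps)$ products with $\bA$ and $\bA^*$ determine this distribution to error $O(\eps)$ in earth mover's distance \cite{MMSUW}. We show that no dimension-free bound holds beyond normal matrices.

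\begin{theorem}[Spectral Density of Non-Normal Matrices]\label{thm:matvec}
Suppose that a randomized algorithm estimates the spectral density of every $\bA\in\R^{n\times n}$ with $\norm{\bA}_2\le1$ to earth mover's distance $1/50$, with probability $2/3$. Then it makes $\Omega(\sqrt n)$ products with $\bA$ or $\bA^T$, even in exact arithmetic.
\end{theorem}

\subsection{Related Work}

Bakshi, Chepurko, and Jayaram \cite{BCJ} used the incoherence of eigenvectors of bounded-entry matrices to test positive semidefiniteness. The work \cite{BDDMR} combined incoherence with norm bounds for random submatrices \cite{RV,Tro08} to approximate the whole spectrum. It also introduced the zeroing out of entries that we adapt in Theorem~\ref{thm:norm}. Sharper bounds were obtained in \cite{SW} and, for norm-based sampling, by Menand, Waingarten, and Woodruff \cite{MWW}. All of these eigenvalue bounds concern symmetric matrices.

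For a fixed non-self-adjoint integral operator, the convergence of discretized eigenvalues is classical \cite{Atk,Osb}, with constants that depend on the operator. The convergence theorem for directed graphs in \cite{GKLPS} is qualitative. Theorems~\ref{thm:main} and~\ref{thm:lower} give the optimal uniform rate for sampled spectra, namely $\Theta(1/\sqrt{\log s})$ after normalization.

Bandtlow \cite{Ban} derived dimension-free bounds on the Hausdorff distance between spectra from resolvent estimates of Carleman type \cite{Car}. Bhatia, Elsner, and Krause \cite{BEK} bounded the matching distance, which accounts for multiplicities, in terms of an $n$th root of the perturbation. Our Lemma~\ref{lem:perturb} combines these two methods. Some upper bound of the form $e^{\mathrm{poly}(1/\eps)}$ could be assembled from the earlier estimates. To our knowledge, the correct exponents, the lower bounds, and Theorem~\ref{thm:back} are new.

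\subsection{Technical Overview}

The key idea of \cite{BDDMR} is to split a matrix in two. The outlying eigenvectors are incoherent, so they survive sampling. The middle part has small norm, and its sample does too. The eigenvectors of a non-normal matrix are of no use for this purpose. We split instead along a Hermitian matrix that dominates both the row and the column space.

\begin{definition}[Two-Sided Split]\label{def:split}
Given $\bK\in\C^{n\times n}$ and $\eta>0$, let $\Gam=\bK\bK^*+\bK^*\bK$. Let $\bV\in\C^{n\times r}$ hold orthonormal eigenvectors for the eigenvalues of $\Gam$ that are at least $\eta^2$. Let $\Sig$ be diagonal, holding the square roots of these eigenvalues. With $\bP=\bV\bV^*$, write
\[
\bK=\bK_o+\bK_m,\qquad \bK_o=\bP\bK\bP,\qquad \bK_m=(\bI-\bP)\bK+\bP\bK(\bI-\bP).
\]
\end{definition}

\noindent\textbf{Bounding the outer part.}
Take $\bK=\bA/n$. To preserve eigenvalues, the same isometry must act on both sides of $\bK_o$. Sampling is only a constant-distortion embedding of the span of $\bV$. However, it distorts a direction of weight $t$ by only about $1/(t\sqrt s)$. Scale-dependent distortion of this kind also underlies \cite{SW} and ridge leverage score sampling \cite{CMM}. We take the isometry from a weighted polar decomposition, and sum the errors over all scales using an integral formula for the square root.

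\medskip\noindent\textbf{Bounding the middle part.}
Incoherence bounds the entries of $\bK_m$. We then decouple rows from columns and apply Rudelson's inequality twice, following \cite{RV,Tro08}. Together with the outer bound, this gives Theorem~\ref{thm:back}.

\medskip\noindent\textbf{From backward to forward error.}
Under a perturbation of norm $\delta$, each eigenvalue travels along a path in the $\delta$-pseudospectrum. Only $O(1/\theta^2)$ eigenvalues of $\bK$ exceed $\theta/4$ in modulus, and we show that they cannot sustain a long path. For nonnegative matrices we use a stronger resolvent bound, obtained by sorting the coordinates of $(z\bI-\bK)^{-1}\one$.

\medskip\noindent\textbf{Lower bounds.}
A Jordan chain of length $q$ amplifies a perturbation $\delta$ to $\delta^{1/q}$ \cite{TE}. Blowing up a directed path gives such a chain with weights about $1/q$, which is optimal for nonnegative matrices. With signs, we construct a chain that has bounded entries and weights about $1/\sqrt q$. This accounts for the difference between $e^{1/\eps}$ and $e^{1/\eps^2}$.

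\section{Notation and Preliminaries}

We write $\norm{\cdot}_2$, $\norm{\cdot}_F$, and $\norm{\cdot}_\infty$ for the spectral norm, the Frobenius norm, and the largest modulus of an entry. The smallest singular value is $\sigma_{\min}$. An \emph{isometry} is a matrix with orthonormal columns. Logarithms are natural.

\begin{fact}[Matrix Bernstein {\cite[Theorem 6.1.1]{Tro15}}]\label{fact:bern}
Let $\vy_1,\dots,\vy_s\in\C^r$ be independent, with $\norm{\vy_a}_2^2\le L$ and $\norm{\sum_a\E\vy_a\vy_a^*}_2\le\mu$. Then $\bZ=\sum_a(\vy_a\vy_a^*-\E\vy_a\vy_a^*)$ satisfies
\[
\Prob(\norm{\bZ}_2\ge t)\le2r\exp\Big(\frac{-t^2/2}{L\mu+Lt/3}\Big),\qquad
\E\norm{\bZ}_2\le\sqrt{2L\mu\log(2r)}+\tfrac13L\log(2r).
\]
\end{fact}

\begin{fact}[Rudelson's inequality \cite{Rud,RV}]\label{fact:rud}
For independent bounded random vectors $\vy_1,\dots,\vy_s$ in any dimension,
\[
\E\Big\|\sum_a\vy_a\vy_a^*\Big\|_2\le2\Big\|\sum_a\E\vy_a\vy_a^*\Big\|_2+8\log(2s)\,\E\max_a\norm{\vy_a}_2^2.
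\]
\end{fact}
\begin{proof}
Call the left side $Q$. Let $\mu=\norm{\sum_a\E\vy_a\vy_a^*}_2$ and $L=\E\max_a\norm{\vy_a}_2^2$. Symmetrize, and apply the bound for matrix Rademacher series \cite[Theorem 4.1.1]{Tro15} in the span of the $\vy_a$, which has dimension at most $s$. By Cauchy--Schwarz, $Q\le\mu+2\sqrt{2\log(2s)LQ}\le\mu+Q/2+4\log(2s)L$.
\end{proof}

\begin{fact}[Carleman's inequality \cite{Car}]\label{fact:car}
If $\bT\in\C^{n\times n}$ has eigenvalues $w_1,\dots,w_n$, then
\[
\sigma_{\min}(\bI-\bT)\ge e^{-(1+\norm{\bT}_F^2)/2}\prod_i|(1-w_i)e^{w_i}|.
\]
\end{fact}
\begin{proof}
Since $\sigma\le e^{(\sigma^2-1)/2}$, the product of the $n-1$ largest singular values of $\bI-\bT$ is at most $e^{(\norm{\bI-\bT}_F^2-n+1)/2}=e^{(1+\norm{\bT}_F^2)/2}|e^{-\tr\bT}|$. The product of all $n$ singular values is $\prod_i|1-w_i|$.
\end{proof}

We use three further standard facts; see \cite{Bha}. The eigenvalues of $\bK$ satisfy $\sum_i|\lambda_i|^2\le\norm{\bK}_F^2$. The eigenvalues of a continuous path of matrices can be parametrized by $n$ continuous paths. A monic polynomial of degree $m$ has modulus at least $(\eps/4)^m$ at some point of $[0,\eps]$.

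\section{Eigenvalue Estimation using Uniform Sampling}\label{sec:uniform}

\begin{algorithm}[ht]
\caption{Estimator for bounded-entry matrices}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\bA\in\C^{n\times n}$ with $\norm{\bA}_\infty\le1$, and a sample size $s\le n$.
\STATE Draw $x_1,\dots,x_s\in[n]$ independently and uniformly. Set $(\bA_S)_{ab}=\bA_{x_ax_b}$.
\STATE \textbf{Return:} the eigenvalues of $\frac ns\bA_S$, together with $n-s$ zeros.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Running time.}
The algorithm reads at most $s^2$ entries and solves one $s\times s$ eigenvalue problem. The zeros are returned implicitly. If the required $s$ exceeds $n$, we read the whole matrix instead.

\medskip
We analyze a weighted version, which will be reused in Section~\ref{sec:norm}. Fix a probability vector $p$ on $[n]$, and a matrix $\bK$ with
\begin{equation}\label{eq:bounded}
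|\bK_{ij}|\le\sqrt{p_ip_j}\qquad\text{for all }i,j.
\end{equation}
Draw $x_1,\dots,x_s$ independently from $p$, and let $\bS\in\R^{s\times n}$ have rows $\ve_{x_a}^T/\sqrt{sp_{x_a}}$. Put $\bK_S=\bS\bK\bS^T$. Both $\bK$ and $\bK_S$ have Frobenius norm at most $1$. We have $\E\bS^T\bS=\bI$ on the support of $p$, and $\bK$ vanishes outside that support. For uniform $p$ and $\bK=\bA/n$, we get $\bK_S=\bA_S/s$.

We apply Definition~\ref{def:split} with $\eta=8\sqrt{\log s/s}$. We may assume that $s$ is large enough for $\eta\le1/2$.

\subsection{Outer and Middle Bounds}

Write $\bR_1=(\bI-\bP)\bK$ and $\bR_2=\bK(\bI-\bP)$, so that $\bK_m=\bR_1+\bP\bR_2$.

\begin{lemma}[Incoherence of the outlying space]\label{lem:inc}
We have $r\le2/\eta^2\le s$ and $\norm{\Sig}_2^2\le2$. For all $i,j$:
\begin{enumerate}
\item[(a)] $\norm{\Sig\bV^*\ve_i}_2^2\le2p_i$ and $\norm{\bV^*\ve_i}_2^2\le2p_i/\eta^2$.
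\item[(b)] $\norm{\bR_1}_2,\norm{\bR_2}_2\le\eta$ and $\norm{\bR_1^*\ve_i}_2^2,\norm{\bR_2\ve_i}_2^2\le2p_i$.
\item[(c)] $\norm{\bR_1\ve_j}_2^2\le p_j$ and $|(\bR_1)_{ij}|\le3\sqrt{p_ip_j}/\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bounded}, row $i$ and column $i$ of $\bK$ each have squared norm at most $p_i$. Hence $\Gam_{ii}\le2p_i$ and $\tr\Gam\le2$, which bounds $r$ and $\norm{\Sig}_2$. Write $\Gam=\bV\Sig^2\bV^*+\Gam_m$, where $\Gam_m=(\bI-\bP)\Gam(\bI-\bP)$. Both summands are positive semidefinite, so each has $i$th diagonal entry at most $2p_i$. Since $\Sig\succeq\eta\bI$, this gives (a).

Part (b) follows from $\bR_1\bR_1^*\preceq\Gam_m$, $\bR_2^*\bR_2\preceq\Gam_m$, and $\norm{\Gam_m}_2\le\eta^2$. For (c), use $\norm{\bR_1\ve_j}_2\le\norm{\bK\ve_j}_2$ and $|(\bP\bK)_{ij}|\le\norm{\bV^*\ve_i}_2\norm{\bK\ve_j}_2\le\sqrt{2p_ip_j}/\eta$.
\end{proof}

Let $\bG=\bV^*\bS^T\bS\bV$, and let $\mathcal E$ be the event $\norm{\bG-\bI}_2\le1/2$. Apply Fact~\ref{fact:bern} with $\vy_a=\bV^*\ve_{x_a}/\sqrt{sp_{x_a}}$, $\mu=1$, and $L=2/(s\eta^2)=1/(32\log s)$. This gives $\Prob(\mathcal E^c)\le2s\cdot s^{-24/7}\le1/s$. If $r=0$, we take $\mathcal E$ to be the whole space, and the next lemma is trivial.

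\begin{lemma}[Sampling acts almost isometrically on the outer part]\label{lem:outer}
On $\mathcal E$ there is an isometry $\bU\in\C^{s\times r}$, depending on the sample, such that
\[
\E\Big[1_{\mathcal E}\,\big\|\bS\bK_o\bS^T-\bU(\bV^*\bK\bV)\bU^*\big\|_2\Big]\le C\eta\log(1/\eta).
\]
\end{lemma}
\begin{proof}
Work on $\mathcal E$. Put $\bH=\Sig\bG\Sig$, which is positive definite, and $\bU=\bS\bV\Sig\bH^{-1/2}$. Then $\bU$ is an isometry, and
\[
(\bS\bV-\bU)\Sig=\bU(\bH^{1/2}-\Sig).
\]
Let $\bB=\bV^*\bK\bV$. Both $\bB\bB^*$ and $\bB^*\bB$ are dominated by $\bV^*\Gam\bV=\Sig^2$. So $\Sig^{-1}\bB$ and $\bB\Sig^{-1}$ have norm at most $1$. We have
\[
\bS\bK_o\bS^T-\bU\bB\bU^*=(\bS\bV-\bU)\bB(\bS\bV)^*+\bU\bB(\bS\bV-\bU)^*.
\]
Since $\norm{\bS\bV}_2\le2$, this matrix has norm at most $3\norm{\bH^{1/2}-\Sig}_2$.

For $t>0$, let $\bD_t=\Sig(\Sig^2+t^2\bI)^{-1/2}$ and $\bE_t=\bD_t(\bG-\bI)\bD_t$. Then $\norm{\bE_t}_2\le1/2$, and
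\[
\bH+t^2\bI=(\Sig^2+t^2\bI)^{1/2}(\bI+\bE_t)(\Sig^2+t^2\bI)^{1/2}.
\]
The identity $\sqrt x=\frac2\pi\int_0^\infty(1-\frac{t^2}{x+t^2})\,dt$ therefore gives
\[
\bH^{1/2}-\Sig=\frac2\pi\int_0^\infty t^2(\Sig^2+t^2\bI)^{-1/2}\big[\bI-(\bI+\bE_t)^{-1}\big](\Sig^2+t^2\bI)^{-1/2}\,dt.
\]
The integrand has norm at most $2\norm{\bE_t}_2$.

We bound $\E\norm{\bE_t}_2$ without conditioning on $\mathcal E$. Apply Fact~\ref{fact:bern} to $\vy_a=\bD_t\bV^*\ve_{x_a}/\sqrt{sp_{x_a}}$. By Lemma~\ref{lem:inc} we may take $L=2/(s(\eta^2+t^2))$ and $\mu=2/(2+t^2)$. As $\log(2r)\le s\eta^2$, we obtain
\[
\E\norm{\bE_t}_2\le\frac{3\eta}{\sqrt{(\eta^2+t^2)(2+t^2)}}+\frac{\eta^2}{\eta^2+t^2}.
\]
Splitting the range at $t=\eta$ and $t=1$ shows that the integral of the right side is $O(\eta\log(1/\eta))$.
\end{proof}

\begin{lemma}[The sampled middle part is small]\label{lem:middle}
$\E\big[1_{\mathcal E}\norm{\bS\bK_m\bS^T}_2\big]\le C\eta$.
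\end{lemma}
\begin{proof}
By Fact~\ref{fact:rud} and Lemma~\ref{lem:inc}(b), each of $\E\norm{\bS\bR_1}_2^2$ and $\E\norm{\bR_2\bS^T}_2^2$ is at most $2\eta^2+16\log(2s)/s\le3\eta^2$. On $\mathcal E$ we have $\norm{\bS\bP}_2\le2$. So the term $\bS\bP\bR_2\bS^T$ contributes $O(\eta)$, and it remains to bound $\E\norm{\bS\bR_1\bS^T}_2$.

By Lemma~\ref{lem:inc}(c), the diagonal of $\bS\bR_1\bS^T$ has norm at most $3/(s\eta)\le\eta$. Its off-diagonal part is four times the average, over all $T\subseteq[s]$, of the matrix that retains only the block $T\times T^c$. The rows and columns of this block come from disjoint sets of samples. Hence the off-diagonal part has expected norm at most $4\,\E\norm{\bS\bR_1\hat\bS^T}_2$, where $\hat\bS$ is an independent copy of $\bS$ with samples $\hat x_1,\dots,\hat x_s$.

Let $u(i,j)=|(\bR_1)_{ij}|^2/(p_ip_j)$. Column $b$ of $\bS\bR_1\hat\bS^T$ has squared norm $Z_b/s^2$, where $Z_b=\sum_au(x_a,\hat x_b)$. Given $\hat x_b$, the summands are independent. By Lemma~\ref{lem:inc}(c), they have mean at most $1$ and lie in $[0,B]$ with $B=9/\eta^2$. Thus $\E e^{Z_b/B}\le e^{(e-1)s/B}$, and so
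\[
\E\max_bZ_b\le(e-1)s+B\log s\le2s.
\]
Apply Fact~\ref{fact:rud} to the columns, conditionally on $\bS$, and then average over $\bS$. This gives
\[
\E\norm{\bS\bR_1\hat\bS^T}_2^2\le2\,\E\norm{\bS\bR_1}_2^2+16\log(2s)/s\le7\eta^2.\qedhere
\]
\end{proof}

\subsection{Backward Error and a Dimension-Free Perturbation Bound}

\begin{lemma}[Weighted backward error]\label{lem:back}
Under \eqref{eq:bounded}, and for $2\le s\le n$,
\[
\E\min_{\bQ}\norm{\bK-\bQ\bK_S\bQ^*}_2\le C\log^{3/2}s/\sqrt s,
\]
where the minimum is over isometries $\bQ\in\C^{n\times s}$.
\end{lemma}
\begin{proof}
The norm is always at most $2$. This handles bounded $s$, and shows that $\mathcal E^c$ contributes at most $2/s$. On $\mathcal E$, take $\bU$ from Lemma~\ref{lem:outer}. Since $r\le s\le n$, there is an isometry $\bQ$ with $\bQ\bU=\bV$. Then $\bK_o=\bQ\bU(\bV^*\bK\bV)\bU^*\bQ^*$, so
\[
\norm{\bK-\bQ\bK_S\bQ^*}_2\le\norm{\bK_m}_2+\norm{\bU(\bV^*\bK\bV)\bU^*-\bS\bK_o\bS^T}_2+\norm{\bS\bK_m\bS^T}_2.
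\]
The first term is at most $2\eta$. The other two are bounded by Lemmas~\ref{lem:outer} and~\ref{lem:middle}.
\end{proof}

Theorem~\ref{thm:back} is the case of uniform $p$. We next convert backward error into eigenvalue error.

\begin{lemma}[Matching eigenvalues in any dimension]\label{lem:perturb}
Let $\norm{\bK}_F\le1$ and $0<2\eps\le\theta\le1$. Suppose that $\norm{\bE}_2\le\delta:=(\eps/\theta)^{100/\theta^2}$. Then the eigenvalues of $\bK$ and $\bK+\bE$ can be paired so that each pair either differs by at most $\eps$ or has both moduli below $\theta$.

Consequently, for $\eps\in(0,1)$, if $\norm{\bE}_2\le2^{-400/\eps^2}$ then the eigenvalues can be paired to within $\eps$.
\end{lemma}
\begin{proof}
Pair the endpoints of the continuous eigenvalue paths of $\bK+t\bE$, $t\in[0,1]$. Every point $z$ on these paths satisfies $\sigma_{\min}(z\bI-\bK)\le\delta$.

Suppose that some path has an endpoint $z_0$ with $R:=|z_0|\ge\theta$, and that its other endpoint is more than $\eps$ away. Follow the path from $z_0$ until it first reaches distance $\eps$. On this arc, $R/2\le|z|\le3R/2$.

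Call an eigenvalue $\lambda$ of $\bK$ \emph{large} if $|\lambda|>R/4$. There are $m\le16/R^2$ large eigenvalues. Choose $u\in[0,\eps]$ with $\prod_{\text{large}}\big|u-|\lambda-z_0|\big|\ge(\eps/4)^m$, and choose $z$ on the arc with $|z-z_0|=u$. By the triangle inequality,
\[
\prod_{\text{large}}|1-\lambda/z|\ge\Big(\frac{\eps}{6R}\Big)^{m}\ge\Big(\frac{\eps}{6R}\Big)^{16/R^2}.
\]
Write $w=\lambda/z$. If $\lambda$ is large, then $|w|\ge1/6$, so $|e^w|\ge e^{-6|w|^2}$. Otherwise $|w|\le1/2$, so $|(1-w)e^w|\ge e^{-|w|^2}$. Also $\sum|w|^2\le\norm{\bK/z}_F^2\le4/R^2$. Fact~\ref{fact:car} with $\bT=\bK/z$ now gives
\[
\sigma_{\min}(z\bI-\bK)\ge\frac R2\,e^{-1/2}\exp\Big(-\frac{26+16\log(6R/\eps)}{R^2}\Big).
\]
The right side increases with $R$ on $R\ge2\eps$, so we may replace $R$ by $\theta$. We have $\frac\theta2e^{-1/2}\ge e^{-2/\theta^2}$ and $28+16\log6\le82\log2\le82\log(\theta/\eps)$. Hence $\sigma_{\min}(z\bI-\bK)\ge(\eps/\theta)^{98/\theta^2}>\delta$, a contradiction.

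For the last claim, apply the first with $(\eps/4,\eps/2)$ in place of $(\eps,\theta)$.
\end{proof}

\subsection{Main Accuracy Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bK=\bA/n$. Since $C$ is large, so is $s$. By Lemma~\ref{lem:back} and Markov's inequality, with probability at least $1-s^{-1/4}$ some isometry $\bQ$ satisfies
\begin{equation}\label{eq:good}
\norm{\bK-\bQ\bK_S\bQ^*}_2\le s^{-1/8}.
\end{equation}
The matrix $\bQ\bK_S\bQ^*$ is unitarily similar to $\bK_S\oplus\mathbf 0$. Its eigenvalues are therefore $\tilde\lambda_1/n,\dots,\tilde\lambda_n/n$. In case (i) we have $s^{-1/8}\le2^{-400/\eps^2}$, and in case (ii) we have $s^{-1/8}\le(\eps/\theta)^{100/\theta^2}$. Lemma~\ref{lem:perturb} gives both conclusions.
\end{proof}

\section{Improved Bounds for Nonnegative Matrices}

For nonnegative matrices we replace Carleman's inequality by the following bound.

\begin{lemma}[Resolvent bound]\label{lem:res}
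Let $\bK\in[0,1/n]^{n\times n}$ and $\eps>0$. If $|z|\ge\rho(\bK)+\eps$, then $\norm{(z\bI-\bK)^{-1}}_2\le e^{1/\eps}/\eps$.
\end{lemma}
\begin{proof}
By the Neumann series, the entries of $(z\bI-\bK)^{-1}$ are dominated in modulus by those at $z=\rho(\bK)+\eps$. So take this value of $z$. The vector $\vg=(z\bI-\bK)^{-1}\one$ is positive and satisfies $\bK\vg=z\vg-\one$. Relabel the indices so that $g_1\le\dots\le g_n$, and put $F_j=1+\frac1n\sum_{l<j}g_l$.

Fix $j$, and let $\vy$ be $\vg$ with its first $j-1$ coordinates set to zero. For $i\ge j$,
\[
(\bK\vy)_i\ge zg_i-F_j\ge(z-F_j/g_j)\,y_i.
\]
For $i<j$ we have $(\bK\vy)_i\ge0=y_i$. So $\bK\vy\ge(z-F_j/g_j)\vy$ coordinatewise, with $\vy\ge0$ nonzero. This forces $\rho(\bK)\ge z-F_j/g_j$, that is, $g_j\le F_j/\eps$.

It follows that $F_{j+1}\le(1+\frac1{\eps n})F_j$, and hence $g_n\le e^{1/\eps}/\eps$. This bounds all row sums of the resolvent. The same argument for $\bK^T$ bounds all column sums. The spectral norm is at most the geometric mean of the largest row sum and the largest column sum.
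\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:perron}]
Assume \eqref{eq:good}, and put $\bK'=\bQ\bK_S\bQ^*$. For large $C$ we have $s^{-1/8}<\eps e^{-1/\eps}$. Every eigenvalue $z$ of $\bK'$ satisfies $\sigma_{\min}(z\bI-\bK)\le s^{-1/8}$. By Lemma~\ref{lem:res}, $|z|<\rho(\bK)+\eps$.

The lemma also applies to $\bK_S\in[0,1/s]^{s\times s}$. Its conclusion passes to $\bK'$, since the additional zero block has resolvent norm $1/|z|\le1/\eps$. Exchanging the roles of $\bK$ and $\bK'$ gives $\rho(\bK)<\rho(\bK_S)+\eps$.
\end{proof}

\section{Improved Bounds via Norm-Based Sampling}\label{sec:norm}

As in \cite{BDDMR}, we remove entries that are large compared with the probability of sampling their row and column.

\begin{algorithm}[ht]
\caption{Estimator using row and column norms}\label{alg:norm}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\bA\in\C^{n\times n}$, its row and column norms, and a sample size $s\le n$.
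\STATE Draw $x_1,\dots,x_s$ independently from $p_i=(\norm{\bA^*\ve_i}_2^2+\norm{\bA\ve_i}_2^2)/(2\norm{\bA}_F^2)$.
\STATE On the sampled indices, let $\bA'_{ij}=\bA_{ij}$ if $|\bA_{ij}|\le s^{1/4}\sqrt{p_ip_j}\,\norm{\bA}_F$, and $\bA'_{ij}=0$ otherwise.
\STATE \textbf{Return:} the eigenvalues of $\big(\bA'_{x_ax_b}/(s\sqrt{p_{x_a}p_{x_b}})\big)_{a,b\in[s]}$, together with $n-s$ zeros.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Scale so that $\norm{\bA}_F=1$. Put $\tau=s^{-1/4}$, and define $\bA'$ on all indices by the rule in line 3. Each removed entry has modulus at most $\tau|\bA_{ij}|^2/\sqrt{p_ip_j}$. For unit vectors $\mathbf u,\mathbf v$, Cauchy--Schwarz gives
\[
|\mathbf u^*(\bA-\bA')\mathbf v|\le\tau\Big(\sum_{i,j}\frac{|\bA_{ij}|^2|u_i|^2}{p_i}\Big)^{1/2}\Big(\sum_{i,j}\frac{|\bA_{ij}|^2|v_j|^2}{p_j}\Big)^{1/2}\le2\tau,
\]
where the sums run over the support of $p$. The matrix $\tau\bA'$ satisfies \eqref{eq:bounded}. So Lemma~\ref{lem:back} yields
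\[
\E\min_{\bQ}\norm{\bA-\bQ(\bS\bA'\bS^T)\bQ^*}_2\le2\tau+\frac{C\log^{3/2}s}{\tau\sqrt s}=O(s^{-1/4}\log^{3/2}s).
\]
For large $s$, this distance is at most $s^{-1/16}$ with probability at least $1-s^{-1/8}$. Since $s^{-1/16}\le2^{-400/\eps^2}$, Lemma~\ref{lem:perturb} with $\bK=\bA$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds hide a small block of ones in a large block of zeros. Fix disjoint sets $I,J\subset[n]$ of size $\lfloor n/4\rfloor$, where $n\ge8$.

\begin{lemma}[Hiding a block]\label{lem:hide}
Let $\bA_0$ vanish on $I\times J$. Let $0<\beta\le1/8$ and $b=\lceil\beta n\rceil$. Suppose that
\[
\rho(\bA_0+\one_{I'}\one_{J'}^T)\ge\rho(\bA_0)+3\eps n
\]
for all $I'\subseteq I$ and $J'\subseteq J$ of size $b$. Then estimating the spectral radius of these matrices and of $\bA_0$ to error $\pm\eps n$, with probability $2/3$, takes $\Omega(\min\{n^2,\beta^{-2}\})$ queries.
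\end{lemma}
\begin{proof}
The set $I\times J$ contains $T=\lfloor n/(4b)\rfloor^2=\Omega(\min\{n^2,\beta^{-2}\})$ disjoint $b\times b$ blocks. A run on $\bA_0$ with $k$ queries meets a uniformly random one of them with probability at most $k/T$. If it does not meet the block, then planting the block leaves the run unchanged. No output is correct for both inputs, so $k/T\ge1/3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:perron}]
Let $m=\lfloor1/(48\eps)\rfloor$. Choose disjoint sets $V_1,\dots,V_m$ outside $I\cup J$, each of size $w=\lfloor n/(2m)\rfloor\ge n/(4m)$. Let $\bA_0$ be the adjacency matrix with all edges
\[
J\to V_1\to\dots\to V_m\to I.
\]
It is nilpotent. Take $\beta=2^{-m-2}$. Adding all edges $I'\to J'$ makes the spectral radius
\[
(b^2w^m)^{1/(m+2)}\ge w\beta^{2/(m+2)}=w/4\ge3\eps n.
\]
Now apply Lemma~\ref{lem:hide}.
\end{proof}

For signed matrices, we need a cyclic shift written in a basis where all of its entries are small.

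\begin{lemma}[A flat cyclic shift]\label{lem:flat}
For every odd prime $q$ there is a real orthogonal matrix $\bO$, indexed by $\mathbb Z_q$, such that $\bO^q=\bI$ and, whenever $q\nmid t$,
\[
(\bO^t)_{00}=0\qquad\text{and}\qquad\norm{\bO^t}_\infty\le3/\sqrt q.
\]
\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi i/q}$. Define a permutation of $\mathbb Z_q$ by $\pi(j)=j^{-1}$ for $j\ne0$ and $\pi(0)=0$. Let $\bO$ be the circulant matrix with eigenvalue $\omega^{\pi(j)}$ at frequency $j$. It is unitary, $\bO^q=\bI$, and
\[
(\bO^t)_{kl}=\frac1q\sum_{j\in\mathbb Z_q}\omega^{t\pi(j)+j(k-l)}.
\]
These numbers are real, because $\pi(-j)=-\pi(j)$. Let $q\nmid t$. For $k=l$ the sum vanishes. For $k\ne l$ it has modulus at most $1+2\sqrt q$, by Weil's bound $|\sum_{j\ne0}\omega^{tj^{-1}+uj}|\le2\sqrt q$ for $t,u\ne0$ \cite{Weil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a prime $q$ with $\frac12(72\theta)^{-2}\le q\le(72\theta)^{-2}$. Since $\theta$ is small, $q\ge11$.

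\medskip\noindent\textbf{The chain.}
Take $\bO$ from Lemma~\ref{lem:flat}. The vectors $\vf_t=\bO^t\ve_0$, $t\in\mathbb Z_q$, are orthonormal. The matrix $\bN=\bO(\bI-\ve_0\ve_0^T)$ maps
\[
\vf_1\mapsto\vf_2\mapsto\dots\mapsto\vf_{q-1}\mapsto\vf_0\mapsto\mathbf0,
\]
so it is nilpotent. Put
\[
\bX=(\bI+\bN)\bO=\bO+\bO^2-\vf_1\vf_{q-1}^T.
\]
Then $\bX\bO^T=\bI+\bN$. With $h=\sqrt q/9$, all entries of $h\bX$, $h\bO$, $h\vf_1$, and $h\vf_{q-1}$ lie in $[-1,1]$.

\medskip\noindent\textbf{The matrix.}
Outside $I\cup J$, choose disjoint sets $V_k$ and $V'_k$ for $k\in\mathbb Z_q$, each of size $w=\lfloor n/(4q)\rfloor$. Let $\bA_0$ be constant on the following blocks, and zero elsewhere:
\[
h\bX_{kl}\ \text{on}\ V_k\times V'_l,\qquad h(\bO^T)_{kl}\ \text{on}\ V'_k\times V_l,\qquad h(\vf_1)_k\ \text{on}\ V_k\times I,\qquad h(\vf_{q-1})_l\ \text{on}\ J\times V_l.
\]
Put $a=hw$. Then $\theta n\le n/(72\sqrt q)\le a\le n/(36\sqrt q)$.

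The rows of $\bA_0$ in $I$ and its columns in $J$ vanish. So its nonzero eigenvalues are those of $a\left(\begin{smallmatrix}\mathbf0&\bX\\\bO^T&\mathbf0\end{smallmatrix}\right)$. Their squares are eigenvalues of $a^2(\bI+\bN)$. Hence $\rho(\bA_0)=a\ge\theta n$.

\medskip\noindent\textbf{The planted eigenvalue.}
Add $\one_{I'}\one_{J'}^T$, where $|I'|=|J'|=b$. We look for an eigenvector with eigenvalue $\lambda>a$ that equals $1$ on $I'$, $y_k$ on $V_k$, $y'_k$ on $V'_k$, $\gamma$ on $J$, and $0$ elsewhere. The equations are
\[
\lambda\vy=a\bX\vy'+hb\,\vf_1,\qquad\lambda\vy'=a\bO^T\vy,\qquad\lambda\gamma=a\,\vf_{q-1}^T\vy,\qquad\lambda=b\gamma.
\]
The first two are solved by
\[
\vy=\lambda hb\sum_{t\ge0}\frac{a^{2t}\,\bN^t\vf_1}{(\lambda^2-a^2)^{t+1}},\qquad \vy'=\frac a\lambda\bO^T\vy.
\]
Only the term $t=q-2$ has a component along $\vf_{q-1}$. Writing $\lambda=ax$, the last two equations can therefore be satisfied exactly when
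\begin{equation}\label{eq:root}
x(x^2-1)^{q-1}=hb^2/a^2.
\end{equation}
Set $\kappa=3\eps/\theta\le1/27$, $\beta=(3\kappa)^{(q-1)/2}$, and $b=\lceil\beta n\rceil$. The right side of \eqref{eq:root} is at least $2(b/n)^2\ge2\beta^2$. The left side is at most $2(3\kappa)^{q-1}=2\beta^2$ at $x=1+\kappa$, and tends to infinity with $x$. So there is a root $x\ge1+\kappa$, and the new spectral radius is at least $a+a\kappa\ge a+3\eps n$.

Finally, $\beta\le1/8$ and $\beta^{-2}=(\theta/(9\eps))^{q-1}\ge(\theta/\eps)^{(q-1)/2}$. Lemma~\ref{lem:hide} completes the proof.
\end{proof}

\noindent\textbf{Remark (directed graphs).}
For $n\ge e^{C/\eps^2}$, the bound $e^{\Omega(1/\eps^2)}$ also holds for the second largest eigenvalue modulus of a $0/1$ matrix. Take $\theta=81\eps$ above. With $\bJ$ the all-ones matrix, replace each instance $\bA$ by
\[
\frac12\begin{pmatrix}\bJ+\bA&\bJ-\bA\\\bJ-\bA&\bJ+\bA\end{pmatrix}.
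\]
This matrix has entries in $[0,1]$. Its eigenvalues are those of $\bA$, together with $n$ and zeros.

For $\bA_0$, fix a $0/1$ rounding with spectral norm error $O(\sqrt n)$, as produced by independent randomized rounding. Planting overwrites four blocks with exact zeros or ones, which multiplies the error by at most $5$. By Lemma~\ref{lem:perturb}, rounding then moves each eigenvalue by at most $\eps n/4$. A gap larger than $2\eps n$ remains, so the argument of Lemma~\ref{lem:hide} applies.

\section{Conclusion}

For bounded-entry matrices, the effect of non-normality can be stated precisely. Backward-stable eigenvalues and pseudospectra have polynomial query complexity. The spectral radius of a nonnegative matrix costs $e^{\Theta(1/\eps)}$ queries. The full spectrum costs $e^{\Theta(1/\eps^2)}$ queries. Sampling a principal submatrix achieves all three bounds.

We have not determined the constants in the exponents, or whether the logarithms in Theorem~\ref{thm:back} are needed. In the matrix-vector model, Theorem~\ref{thm:matvec} rules out dimension-free bounds, but the true complexity between $\sqrt n$ and $n$ remains open.

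\appendix
\section{Spectral Density Estimation from Matrix-Vector Products}

We prove Theorem~\ref{thm:matvec}. A long cycle again amplifies a tiny perturbation. This time the perturbation is hidden in a Wishart matrix, using the description of its conditional law from \cite{BHSW}.

\begin{lemma}[A tiny shift is invisible]\label{lem:wishart}
Let $m$ be even, and let $\bW=\bG\bG^T$, where $\bG\in\R^{m\times m/2}$ has independent standard Gaussian entries. Put $\zeta=8^{-m}$. For any algorithm making at most $m/4$ products, the transcripts on $\bW$ and on $\bW+\zeta\bI$ are at total variation distance $o(1)$ as $m\to\infty$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and that its queries are orthonormal. After $j$ queries, let $\bX$ hold the queries and $\bY$ the answers, and put $\bH=\bX^T\bY$.

First suppose that the input is $\bW$. Given the transcript, we claim that $\bW=\sum_{i\le j}\vg_i\vg_i^T+\bW'$. Here the $\vg_i$ are known, and $\bW'$ is Wishart with $d=m/2-j$ degrees of freedom on the orthogonal complement of the columns of $\bX$.

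To see this inductively, let $\vx$ be the next query and write $\bW'=\bG'\bG'^T$. Rotate the columns of $\bG'$ so that $\bG'^T\vx=\chi\ve_1$ with $\chi>0$. The first column is then $\vg_{j+1}=(\chi,\mathbf z)$, in an orthonormal basis of the complement that starts with $\vx$. Here $\chi^2$ is chi-squared with $d$ degrees of freedom, and $\mathbf z$ is an independent standard Gaussian vector. The remaining columns are independent standard Gaussians orthogonal to $\vx$ and to the columns of $\bX$. The new information is
\[
\boldsymbol\xi=\bW'\vx=(\chi^2,\chi\mathbf z),
\]
which determines $\vg_{j+1}$. This proves the claim.

The matrix $\bX^T[\vg_1\cdots\vg_j]$ is triangular, with the successive values of $\chi$ on its diagonal. So $\det\bH$ is the product of the values of $\chi^2$, and $\sum_{i\le j}\vg_i\vg_i^T=\bY\bH^{-1}\bY^T$. Given the same history $(\bX,\bY)$, the next answers on the two inputs therefore have the laws of
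\[
\bY\bH^{-1}\bY^T\vx+\boldsymbol\xi\qquad\text{and}\qquad(\bY-\zeta\bX)(\bH-\zeta\bI)^{-1}\bY^T\vx+\zeta\vx+\boldsymbol\xi.
\]
These laws differ by a shift $\boldsymbol\Delta$ with $\bX^T\boldsymbol\Delta=\mathbf0$.

On input $\bW$, with probability $1-o(1)$ we have $\norm{\bW}_2\le4m$, and every $\chi^2$ is at least $m/8$. Then every history satisfies $\norm{\bY}_2\le4m$ and $\det\bH\ge(m/8)^j$. Hence $\norm{\bH^{-1}}_2\le32^j/(4m)$. For such a history, the resolvent identity gives
\[
\norm{\boldsymbol\Delta}_2\le5\zeta\cdot32^{2j}\le5\cdot2^{-m/2}.
\]
The density of $\chi^2$ is unimodal and bounded by $1$. So shifting the first coordinate of $\boldsymbol\xi$ costs at most $\norm{\boldsymbol\Delta}_2$ in total variation. Given a common first coordinate that is at least $2$, the remaining coordinates are spherical Gaussians whose means and variances differ by at most $\norm{\boldsymbol\Delta}_2$. Thus the two answers can be coupled except with probability $O(m\norm{\boldsymbol\Delta}_2)+e^{-\Omega(m)}$. Summing over the queries proves the lemma.
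\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matvec}]
Let $m$ be the largest even integer with $m^2\le n$. Let $\bB$ be either $\bW/(5m)$ or $(\bW+\zeta\bI)/(5m)$. Define $\bM$ on $(\R^m)^m$ by
\[
\bM(\vy_1,\dots,\vy_m)=(\bB\vy_m,\vy_1,\dots,\vy_{m-1}),
\]
and put $\bA=\bM\oplus\bI_{n-m^2}$. With probability $1-o(1)$ we have $\norm{\bA}_2\le1$. A product with $\bA$ or $\bA^T$ can be simulated by one product with $\bB$.

We have $\det(z\bI-\bM)=\det(z^m\bI-\bB)$. In the first case, a fraction $\frac12-o(1)$ of the eigenvalues of $\bA$ are zero. In the second case, for large $m$, every eigenvalue has modulus at least $(\zeta/(5m))^{1/m}\ge1/9$. Any spectral density of the first kind is therefore at earth mover's distance at least $\frac1{18}-o(1)>\frac2{50}$ from any of the second kind.

An algorithm with error $1/50$ thus distinguishes the two cases with probability $\frac23-o(1)$. By Lemma~\ref{lem:wishart}, it makes more than $m/4=\Omega(\sqrt n)$ products.
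\end{proof}

\end{document}
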